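\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Equality of skew Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deciding which skew diagrams share a skew Schur function is an old problem, and the known coincidences are numerous and intricate. Skew Macdonald functions are the standard two-parameter deformation of skew Schur functions, which they recover at $q=t$.

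We solve the problem for this deformation. If $\D$ is a connected skew diagram and $\T$ is any skew diagram, then their monic skew Macdonald functions satisfy $P_\D=P_\T$ if and only if $\T$ is $\D$ or its antipodal rotation. Thus rotation is the only coincidence among connected skew Schur functions that survives the deformation.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A skew diagram and its antipodal rotation have the same skew Schur function, but there are many further coincidences. These are understood for ribbons \cite{btw} and for some other families \cite{gut,jl,vw}. Large supplies of them are constructed in \cite{mw,rsw,yeats}, and McNamara and van Willigenburg have conjectured a complete list \cite{mw}. Jin and van Willigenburg \cite{jw} obtained a full answer for connected diagrams after lifting the functions to noncommuting variables.

In this paper we stay within the ordinary symmetric functions and pose the question for Macdonald's deformation \cite{mac}. To a skew diagram $\D$ we attach its skew Macdonald function $P_\D(x;q,t)$, scaled to have leading coefficient $1$, so that $P_\D(x;q,q)=s_\D(x)$. Bravi and Gandini \cite{bg} proved that translating or rotating a diagram changes its skew Jack function only by a scalar, and observed that their formulas extend to Macdonald functions. We prove the converse for connected diagrams.

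\begin{main}
Let $\D$ be a connected skew diagram and let $\T$ be any skew diagram. Then over $\QQ(q,t)$ we have
$$P_\D=P_\T$$
if and only if, up to translation,
\begin{enumerate}
\item $\T=\D$, or
\item $\T$ is the antipodal rotation $\D^*$ of $\D$.
\end{enumerate}
\end{main}

Equivalently, the Macdonald--Littlewood--Richardson coefficients of a connected skew diagram, even when known only up to a common scalar, determine the diagram up to rotation. We deduce that there are no nontrivial equalities between products of connected skew Macdonald functions. This answers the Macdonald version of the question on binomial syzygies raised in \cite{rsw}.

Two limitations should be stated. First, $q$ and $t$ are independent here, and the conjecture of \cite{mw}, which concerns $q=t$, is not settled by our theorem. Second, the Macdonald function of a disconnected diagram does not factor over its components. For such diagrams we only bound the number of coincidences, in Corollary~\ref{C:general}.

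The idea of the proof is that a ratio of two coefficients of $P_\D$ records the multiset of displacements between pairs of boxes of $\D$. This multiset does not determine $\D$, but it does so together with the corresponding multisets for three trimmed copies of $\D$. Section~\ref{S:background} fixes notation and establishes the lemmas that extract these four multisets. In Section~\ref{S:proof} we restate the Main Theorem as Theorem~\ref{T:main} and prove it.

\section{Background}\label{S:background}

We treat the diagrams first and the symmetric functions afterwards. Unexplained notation is that of \cite{mac}.

\subsection{Skew diagrams and box polynomials}

For partitions $\mu\subseteq\lambda$, the \emph{skew diagram} $\lambda/\mu$ consists of the boxes $(i,j)$ with $\mu_i<j\le\lambda_i$, where rows are numbered from the top. We identify diagrams that differ by a translation, but we do not delete empty rows or columns lying between boxes. The number of boxes of $\D$ is $|\D|$, and the rotation of $\D$ through $180^\circ$ is $\D^*$. A nonempty diagram is \emph{connected} if each of its nonempty rows, other than the highest, shares a column with the row directly above it.

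\begin{definition}
Given a skew diagram $\D$, let $\D^r$ be obtained by deleting the leftmost box of every nonempty row, and let $\D^c$ be obtained by deleting the top box of every nonempty column. Put $\D^{cr}=(\D^c)^r$.
\end{definition}

All three are skew diagrams. If $\D=\lambda/\mu$, then the inner partitions of $\D^r$ and $\D^c$ have parts $\min(\mu_i+1,\lambda_i)$ and $\min(\mu_{i-1},\lambda_i)$ respectively, where $\mu_0=\infty$.

Write $\tau=t^{-1}$. For a Laurent polynomial $F$ in $q$ and $t$, set
$$\overline F=F(q^{-1},t^{-1})\qquad\text{and}\qquad \|F\|=F\overline F .$$
The \emph{box polynomial} of $\lambda/\mu$ is
$$B_{\lambda/\mu}=\sum_{(i,j)\in\lambda/\mu}q^{j-1}\tau^{i-1}.$$
The Laurent polynomial $\|B_\D\|$ enumerates the displacements between ordered pairs of boxes of $\D$. It is unchanged by translation and rotation.

\begin{example}\label{EX:ribbons}
The ribbons
$$\D=(5,5,4,4,2)/(4,3,3,1)\quad\text{and}\quad \T=(5,5,3,2,2)/(4,2,1,1)$$
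have the same skew Schur function \cite{btw}, although $\T\ne\D,\D^*$. We have
\begin{align*}
B_\D&=(q+\tau+q\tau)(q^3+q^2\tau^2+\tau^3),\\
B_\T&=(q+\tau+q\tau)(q^3+q\tau+\tau^3),
\end{align*}
and so $\|B_\D\|=\|B_\T\|$. However, the coefficient of $t^2$ is $q+q^2$ in $\|B_{\D^c}\|$ and $q+q^3$ in $\|B_{\T^c}\|$.
\end{example}

For a connected diagram, all four box polynomials are linear in the data describing its two boundaries.

\begin{lemma}\label{L:four}
Let $\D=\lambda/\mu$ be connected, occupying rows $1,\ldots,N$ and columns $1,\ldots,M$. Put
$$a=\sum_{i=1}^Nq^{\mu_i}\tau^{i-1},\qquad b=\sum_{i=1}^Nq^{\lambda_i}\tau^{i-1},\qquad a'=a-\tau^{N-1},\qquad b'=b-q^M .$$
Then
\begin{align*}
(1-q)B_\D&=a-b, & (1-q)B_{\D^c}&=\tau a'-b',\\
(1-q)B_{\D^r}&=qa-b, & (1-q)B_{\D^{cr}}&=q\tau a'-b'.
\end{align*}
\end{lemma}

\begin{proof}
Sum a geometric series along each row. Row $i$ of $\D$ occupies columns $\mu_i+1,\ldots,\lambda_i$, which gives the identities on the left. The first row of $\D^c$ is empty. For $1\le i<N$, row $i+1$ of $\D^c$ occupies columns $\mu_i+1,\ldots,\lambda_{i+1}$, and it is nonempty because $\D$ is connected. Since $\mu_N=0$ and $\lambda_1=M$, this gives the identities on the right.
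\end{proof}

\subsection{Macdonald functions}

Let $\Sym=\QQ(q,t)[p_1,p_2,\ldots]$ be the algebra of symmetric functions, where $p_n$ is the $n$th power sum. It carries Macdonald's scalar product, for which the products of power sums are orthogonal and the Macdonald functions $P_\lambda$ and $Q_\lambda$ form dual bases. Let $e_r$ be the $r$th elementary symmetric function and let $g_r=Q_{(r)}$. A \emph{horizontal strip} is a skew diagram with at most one box in each column, and a \emph{vertical strip} is one with at most one box in each row. Put
$$w(z)=\frac{(1-z/t)(1-tz/q)}{(1-z)(1-z/q)} .$$
We quote two standard results. The first is the pair of Pieri rules.

\begin{lemma}\cite[Chapter VI, Section 6]{mac}\label{L:pieri}
We have
$$g_rP_\mu=\sum_\kappa\varphi_{\kappa/\mu}P_\kappa\qquad\text{and}\qquad e_rP_\mu=\sum_\kappa\psi'_{\kappa/\mu}P_\kappa ,$$
where $\kappa/\mu$ runs over the horizontal, respectively vertical, strips with $r$ boxes. All these coefficients are nonzero, and
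$$\psi'_{\kappa/\mu}=\prod w\bigl(q^{\mu_i-\mu_j}t^{j-i}\bigr),$$
the product being over all $i<j$ with $\kappa_i=\mu_i$ and $\kappa_j=\mu_j+1$.
\end{lemma}

The second describes Macdonald's operator. Define operators $\eta_n$ and $\xi_n$ on $\Sym$ by
\begin{align*}
\eta(z)=\sum_{n\in\mathbb Z}\eta_nz^n&=\exp\Bigl(\sum_{k\ge1}\frac{1-t^{-k}}{k}p_kz^k\Bigr)\exp\Bigl(-\sum_{k\ge1}(1-q^k)z^{-k}\frac{\partial}{\partial p_k}\Bigr),\\
\xi(z)=\sum_{n\in\mathbb Z}\xi_nz^n&=\exp\Bigl(\sum_{k\ge1}\frac{1-t^{k}}{k}p_kz^k\Bigr)\exp\Bigl(-\sum_{k\ge1}(1-q^{-k})z^{-k}\frac{\partial}{\partial p_k}\Bigr).
\end{align*}

\begin{lemma}\label{L:eigen}
For every partition $\lambda$,
\begin{align*}
\eta_0P_\lambda&=\bigl(1-(1-q)(1-t^{-1})B_\lambda\bigr)P_\lambda,\\
\xi_0P_\lambda&=\bigl(1-(1-q^{-1})(1-t)\overline{B_\lambda}\bigr)P_\lambda .
\end{align*}
\end{lemma}

The first identity is the eigenvalue equation of \cite[Chapter VI, Section 4]{mac}, in the form given in \cite[Section 1.3]{fhhsy}. The second follows from it by inverting $q$ and $t$, which fixes $P_\lambda$ \cite[Chapter VI, (4.14)]{mac}.

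\subsection{Skew Macdonald functions}

For a linear operator $X$ on $\Sym$, let $\Lf_{\lambda/\mu}(X)$ be the coefficient of $P_\lambda$ in $XP_\mu$. We regard a symmetric function as the operator of multiplication by it. The skew function $Q_{\lambda/\mu}$ is defined by
$$\langle Q_{\lambda/\mu},f\rangle=\Lf_{\lambda/\mu}(f)\qquad\text{for all }f\in\Sym,$$
and $P_{\lambda/\mu}$ is a nonzero scalar multiple of it \cite[Chapter VI, Section 7]{mac}.

The function $P_{\lambda/\mu}$ is a sum over the semistandard tableaux of shape $\lambda/\mu$, with nonzero weights that become $1$ at $q=t$. Its lexicographically largest monomial comes from just one tableau, in which every column reads $1,2,3,\ldots$.

\begin{definition}
The \emph{monic skew Macdonald function} $P_\D$ of $\D=\lambda/\mu$ is $P_{\lambda/\mu}$ divided by the coefficient of its lexicographically largest monomial.
\end{definition}

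Thus $P_\D$ becomes $s_\D$ at $q=t$. Moreover, $P_{\lambda/\mu}$ and $P_{\nu/\rho}$ have the same monic normalization exactly when the nonzero functionals $\Lf_{\lambda/\mu}$ and $\Lf_{\nu/\rho}$ on $\Sym$ are proportional. Lemma~\ref{L:rotate} will confirm that $P_\D$ does not depend on where $\D$ is placed.

We now make the functional explicit. Let the nonempty rows of $\lambda/\mu$ be $i_1<\cdots<i_N$, with lengths $\alpha_1,\ldots,\alpha_N$. For $1\le k<N$ put
\begin{equation}\label{E:u}
d_k=\mu_{i_k}-\mu_{i_{k+1}},\qquad \gamma_k=i_{k+1}-i_k-1,\qquad u_k=q^{d_k}t^{\gamma_k}.
\end{equation}

\begin{definition}
A \emph{schedule} is a sequence $S=(I_1,\ldots,I_h)$ of nonempty subsets of $\{1,\ldots,N\}$ in which each $k$ occurs exactly $\alpha_k$ times. Its \emph{type} is $(|I_1|,\ldots,|I_h|)$. Let $m_k(s)$ be the number of occurrences of $k$ in $I_1,\ldots,I_{s-1}$. The \emph{weight} of $S$ is
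$$\wt(S)=\prod_{s=1}^h\ \prod_{\substack{k<l\\ k\notin I_s,\ l\in I_s}} w\bigl(z_{kl}(s)\bigr),\qquad\text{where } z_{kl}(s)=q^{m_k(s)-m_l(s)}\,t^{l-k}\,u_k\cdots u_{l-1}.$$
\end{definition}

A schedule grows $\mu$ into $\lambda$ by adding, at step $s$, one box to row $i_k$ for each $k\in I_s$. We call it \emph{admissible} if every intermediate shape is a partition.

\begin{lemma}\label{L:schedule}
A schedule has nonzero weight if and only if it is admissible. Furthermore, there is a nonzero scalar $C$, depending only on $\lambda$ and $\mu$, such that for all positive integers $r_1,\ldots,r_h$
$$\Lf_{\lambda/\mu}(e_{r_1}\cdots e_{r_h})=C\sum_{S\text{ of type }(r_1,\ldots,r_h)}\wt(S).$$
\end{lemma}

\begin{proof}
Each $z_{kl}(s)$ contains a positive power of $t$. Hence $w(z_{kl}(s))$ is defined, and it vanishes only if $z_{kl}(s)=t$. This happens exactly when rows $i_k$ and $i_l$ are adjacent and currently equal in length. So a factor of $\wt(S)$ vanishes exactly when a row overtakes the row above it. An empty row of $\lambda/\mu$ can neither overtake nor be overtaken, and the first claim follows.

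Now apply Lemma~\ref{L:pieri} repeatedly. This expresses the left side as a sum over admissible schedules, and the factors coming from pairs of nonempty rows multiply to $\wt(S)$. The remaining factors come from an empty row $i$ and a nonempty row $j>i$. Their product is
$$\prod_{v=\mu_j}^{\lambda_j-1}w\bigl(q^{\mu_i-v}t^{j-i}\bigr),$$
which does not depend on $S$. It is nonzero because $\mu_i=\lambda_i>v$.
\end{proof}

\begin{example}\label{EX:two}
For $(2,1)/(1)$ we have $u_1=q$. The schedules $(\{1,2\})$, $(\{1\},\{2\})$ and $(\{2\},\{1\})$ have weights $1$, $w(q^2t)$ and $w(qt)$. Since $p_2=e_1^2-2e_2$, we get
$$\Lf_{(2,1)/(1)}(p_2)=C\bigl(w(q^2t)+w(qt)-2\bigr)=C\,\frac{(t-q)(1+q)}{1-q^2t}.$$
\end{example}

The next lemma is the invariance noted by Bravi and Gandini \cite{bg}. We include a short proof.

\begin{lemma}\label{L:rotate}
The function $P_\D$ is unchanged by translating $\D$, and $P_\D=P_{\D^*}$.
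\end{lemma}

\begin{proof}
The numbers $\alpha_k$ and $u_k$ are unchanged by translation, so the first claim follows from Lemma~\ref{L:schedule}.

Reversing both the order of the steps and the order of the rows is a bijection $S\mapsto S^*$ from the admissible schedules of $\D$ to those of $\D^*$. It reverses the type, which is harmless because the $e_r$ commute. Fix $k<l$. The sequence $z_{kl}(1),\ldots,z_{kl}(h+1)$ is a walk whose endpoints do not depend on $S$, and the corresponding walk for $S^*$ is its reverse. Each step $z\to z/q$ of the walk contributes $w(z)$ to $\wt(S)$, while each step $z/q\to z$ contributes $w(z)$ to $\wt(S^*)$. For a given $z$, the difference between the numbers of steps of these two kinds is determined by the endpoints. Hence $\wt(S)/\wt(S^*)$ is independent of $S$, and Lemma~\ref{L:schedule} shows that the two functionals are proportional.
\end{proof}

Equalities are inherited by trimmed diagrams. For skew Schur functions, this idea appears in \cite[Section 8]{rsw}.

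\begin{lemma}\label{L:trim}
Suppose that $P_\D=P_\T$. Then $\D$ and $\T$ have the same number of nonempty rows and the same number of nonempty columns, and
$$P_{\D^r}=P_{\T^r},\qquad P_{\D^c}=P_{\T^c}.$$
If $\D$ is connected, then so is $\T$.
\end{lemma}

\begin{proof}
Let $\D=\lambda/\mu$ have $N$ nonempty rows. By Lemma~\ref{L:pieri},
$$\Lf_{\lambda/\mu}(fe_r)=\sum_\kappa\psi'_{\kappa/\mu}\Lf_{\lambda/\kappa}(f),$$
summed over the $\kappa\subseteq\lambda$ for which $\kappa/\mu$ is a vertical strip with $r$ boxes. There is no such $\kappa$ when $r>N$. When $r=N$ there is exactly one, and it satisfies $\lambda/\kappa=\D^r$. Therefore $N$ is the largest $r$ for which $f\mapsto\Lf_{\lambda/\mu}(fe_r)$ is nonzero, and for $r=N$ this functional is proportional to that of $\D^r$. This proves the claims about rows. Using $g_r$ in place of $e_r$ proves the claims about columns.

Finally, a row of $\D^c$ is nonempty exactly when that row of $\D$ shares a column with the row above it. So $\D$ is connected if and only if $\D^c$ has exactly one nonempty row fewer than $\D$. By what we have shown, this condition passes to $\T$.
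\end{proof}

\subsection{Two coefficients of a skew Macdonald function}

We will need to divide by $\Lf_{\lambda/\mu}(p_n)$, which is a Murnaghan--Nakayama coefficient; see \cite{jingliu} for rules of this kind. At $q=t$ it vanishes unless $\lambda/\mu$ is a ribbon, so we must check that it does not vanish identically.

\begin{lemma}\label{L:nonzero}
If $|\lambda/\mu|=n\ge1$, then $\Lf_{\lambda/\mu}(p_n)\ne0$.
\end{lemma}

\begin{proof}
The coefficient of $x^n$ in $\log(1+e_1x+e_2x^2+\cdots)$ is $(-1)^{n-1}p_n/n$. By Lemma~\ref{L:schedule}, it therefore suffices to show that
$$\Omega=\sum_{S=(I_1,\ldots,I_h)}\frac{(-1)^{h-1}}{h}\wt(S)$$
is nonzero, where the sum is over all schedules.

For the moment, treat $u_1,\ldots,u_{N-1}$ as indeterminates. Every $z_{kl}(s)$ is divisible by $t$, so $\Omega$ lies in $\QQ(q)[u_1,\ldots,u_{N-1}][[t]]$. We claim that $\Omega$ vanishes at $u_k=0$, for each $k$.

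Indeed, let $S'$ and $S''$ be the restrictions of $S$ to $\{1,\ldots,k\}$ and $\{k+1,\ldots,N\}$, with empty sets discarded. Since $w(0)=1$, at $u_k=0$ the weight of $S$ depends only on $S'$ and $S''$. Fix these restrictions, of lengths $h',h''\ge1$. The schedules of length $h$ that produce them correspond to the ways of writing $x^{h'}y^{h''}$ as an ordered product of $h$ factors from $\{x,y,xy\}$. The sum of $(-1)^{h-1}/h$ over all these schedules is thus the coefficient of $x^{h'}y^{h''}$ in
$$\log(1+x+y+xy)=\log(1+x)+\log(1+y),$$
which is zero. This proves the claim, and so $\Omega$ is divisible by $u_1\cdots u_{N-1}$.

Let $G=\{k:\gamma_k>0\}$. Take the coefficient of $\prod_{k\in G}u_k$ in $\Omega|_{t=0}$, set $u_k=q^{d_k}$ for $k\notin G$, and call the result $\Omega_0$. By the divisibility just proved, after the substitution \eqref{E:u} the coefficient of $t^{\gamma_1+\cdots+\gamma_{N-1}}$ in $\Omega$ is $\Omega_0$ times a power of $q$. It remains to show that $\Omega_0\ne0$.

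At $t=0$ only the pairs with $l=k+1$ contribute to the weight, and
$$\wt(S)|_{t=0}=\prod_{k=1}^{N-1}W_k,\qquad W_k=\prod_{s\,:\,k\notin I_s,\ k+1\in I_s}\bigl(1-q^{m_k(s)-m_{k+1}(s)}u_k\bigr).$$
Call $S$ \emph{separated at $k$} if every occurrence of $k+1$ comes strictly later than every occurrence of $k$. We bound the degree in $q$, meaning the largest exponent, of the contribution of $W_k$ to $\Omega_0$.

\begin{enumerate}
\item Let $k\notin G$ and $0\le m<\alpha_{k+1}$. The $(m+1)$st occurrence of $k+1$, at step $s$ say, contributes either $1$ or $1-q^{d_k+m_k(s)-m}$. Since
$$d_k+\alpha_k=\lambda_{i_k}-\mu_{i_{k+1}}\ge\alpha_{k+1}>m,$$
this factor has degree at most $d_k+\alpha_k-m$, with equality exactly when $m_k(s)=\alpha_k$. So $W_k$ has its greatest possible degree exactly when $S$ is separated at $k$.
\item Let $k\in G$. The coefficient of $u_k$ in $W_k$ is $-\sum_s q^{m_k(s)-m_{k+1}(s)}$, summed over the same steps $s$ as the product. Its degree is at most $\alpha_k$, with equality exactly when $S$ is separated at $k$.
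\end{enumerate}

Only one schedule is separated at every $k$, namely $\alpha_1$ copies of $\{1\}$, followed by $\alpha_2$ copies of $\{2\}$, and so on. Its contribution to $\Omega_0$ has strictly larger degree than that of any other schedule. Hence $\Omega_0\ne0$.
\end{proof}

The second coefficient involves the symmetric functions $\theta_n$ defined by
$$\sum_{n\ge0}\theta_nz^n=\exp\Bigl(\sum_{k\ge1}\frac{(1-t^{-k})(1-t^kq^{-k})}{k}\,p_kz^k\Bigr).$$
The commutation relation used in the next proof is not new. It is a defining relation of the Ding--Iohara algebra, in the representation of \cite{fhhsy}, and it is also a relation of the elliptic Hall algebra \cite{bs}. We rederive it in our normalization.

\begin{lemma}\label{L:theta}
If $|\lambda/\mu|=n\ge1$, then
\begin{equation}\label{E:theta}
(1-q^n)\,\Lf_{\lambda/\mu}(\theta_n)=(t-q)(1-q^{-1})(1-t^{-1})\,\|B_{\lambda/\mu}\|\,\Lf_{\lambda/\mu}(p_n).
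\end{equation}
Consequently, if $P_\D=P_\T$, then $\|B_\D\|=\|B_\T\|$.
\end{lemma}

\begin{proof}
Let $\mathcal N(z,y)$ be the product of the four exponentials in $\eta(z)$ and $\xi(y)$, with the two multiplication operators placed on the left. Put
$$\phi(x)=\frac{(1-x)(1-qtx)}{(1-qx)(1-tx)}=1+c\Bigl(\frac1{1-qx}-\frac1{1-tx}\Bigr),\qquad c=\frac{(1-q)(1-t)}{t-q}.$$
Moving derivatives to the right shows that $\eta(z)\xi(y)$ and $\xi(y)\eta(z)$ both equal $\phi(y/z)\mathcal N(z,y)$. In the first, $\phi$ is expanded in powers of $y/z$, and in the second it is expanded in powers of $z/y$. Subtracting gives
$$[\eta(z),\xi(y)]=c\sum_{k\in\mathbb Z}\bigl((qy/z)^k-(ty/z)^k\bigr)\mathcal N(z,y),$$
and the constant term in $y$ is
$$[\eta(z),\xi_0]=c\bigl(\mathcal N(z,z/q)-\mathcal N(z,z/t)\bigr).$$
In $\mathcal N(z,z/q)$ the derivatives cancel, leaving multiplication by $\sum_n\theta_nz^n$. In $\mathcal N(z,z/t)$ the multiplication operators cancel, so no positive power of $z$ occurs. Also $[\eta(z),p_n]=-(1-q^n)z^{-n}\eta(z)$. Thus for $n\ge1$,
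$$[\eta_0,p_n]=-(1-q^n)\eta_n\qquad\text{and}\qquad[\eta_n,\xi_0]=c\,\theta_n .$$
Apply $\Lf=\Lf_{\lambda/\mu}$ to both identities. Lemma~\ref{L:eigen} and $B_\lambda-B_\mu=B_{\lambda/\mu}$ give
\begin{align*}
(1-q^n)\,\Lf(\eta_n)&=(1-q)(1-t^{-1})\,B_{\lambda/\mu}\,\Lf(p_n),\\
c\,\Lf(\theta_n)&=(1-q^{-1})(1-t)\,\overline{B_{\lambda/\mu}}\,\Lf(\eta_n).
\end{align*}
Eliminating $\Lf(\eta_n)$ yields \eqref{E:theta}.

If $P_\D=P_\T$, then the two diagrams have the same size $n$ and proportional functionals. For $n=0$ there is nothing to prove. For $n\ge1$, the ratio $\Lf(\theta_n)/\Lf(p_n)$ is defined by Lemma~\ref{L:nonzero} and is the same for both diagrams. So $\|B_\D\|=\|B_\T\|$ by \eqref{E:theta}.
\end{proof}

\section{Proof of the main result}\label{S:proof}

Recall that diagrams are taken up to translation, and that $\|F\|=F\overline F$, where the bar inverts both $q$ and $t$.

\begin{theorem}\label{T:main}
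Let $\D$ be a connected skew diagram and let $\T$ be any skew diagram. Then $P_\D=P_\T$ if and only if $\T=\D$ or $\T=\D^*$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{L:rotate}. For the other, suppose that $P_\D=P_\T$. By Lemma~\ref{L:trim}, $\T$ is connected, and we may place both diagrams in rows $1,\ldots,N$ and columns $1,\ldots,M$. If $N=1$ then $\T=\D$, so assume that $N\ge2$. Lemmas~\ref{L:trim} and~\ref{L:theta} give
\begin{equation}\label{E:norms}
\begin{aligned}
\|B_\D\|&=\|B_\T\|, &\qquad \|B_{\D^c}\|&=\|B_{\T^c}\|,\\
\|B_{\D^r}\|&=\|B_{\T^r}\|, & \|B_{\D^{cr}}\|&=\|B_{\T^{cr}}\|.
\end{aligned}
\end{equation}
We show that these four equations force $\T\in\{\D,\D^*\}$.

With $\D=\lambda/\mu$, define
$$A=\sum_{i=1}^Nq^{\mu_i}t^{N-i}\qquad\text{and}\qquad A^*=\sum_{i=1}^Nq^{M-\lambda_i}t^{i-1}.$$
The ordered pair $(A,A^*)$ determines $\D$, and rotating $\D$ interchanges $A$ and $A^*$. It is therefore enough to show that $\D$ and $\T$ have the same sum $A+A^*$ and the same product $AA^*$. Indeed, $A$ and $A^*$ are then the two roots of the same quadratic over $\QQ(q,t)$.

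For any quantity $F$ attached to a diagram, write $\delta F$ for its value at $\D$ minus its value at $\T$. Put
$$\omega=q^{-M}\tau^{N-1},\qquad \Sigma=\delta(A+A^*),\qquad X=\omega\,\delta(AA^*).$$
Our goal is to prove that $\Sigma=X=0$.

\medskip
\emph{Step 1: Linear relations between $X$ and $\Sigma$.}
Suppose that $F$ and $G$ are Laurent polynomials attached to the diagrams, with $\delta\|F-G\|=\delta\|qF-G\|=0$, and let $Z=\delta(F\overline G)$. Expanding the two products gives
$$\delta\bigl(\|F\|+\|G\|\bigr)=Z+\overline Z=qZ+q^{-1}\overline Z,$$
and hence
\begin{equation}\label{E:pair}
\overline Z=qZ\qquad\text{and}\qquad \delta\bigl(\|F\|+\|G\|\bigr)=(1+q)Z .
\end{equation}
By Lemma~\ref{L:four} and \eqref{E:norms}, this applies to $(F,G)=(a,b)$ and to $(F,G)=(\tau a',b')$. Now
$$a=\tau^{N-1}A,\qquad \overline b=q^{-M}A^*,\qquad a'=\tau^{N-1}(A-1),\qquad \overline{b'}=q^{-M}(A^*-1).$$
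So $Z=X$ for the first pair, and $Z=\tau(X-\omega\Sigma)$ for the second. The first equation of \eqref{E:pair}, for the two pairs, reads
$$\overline X=qX\qquad\text{and}\qquad \tau^{-1}\bigl(\overline X-\omega^{-1}\overline\Sigma\bigr)=q\tau(X-\omega\Sigma).$$
Together these give
\begin{equation}\label{E:one}
q(1-\tau^2)X=\omega^{-1}\overline\Sigma-q\tau^2\omega\Sigma .
\end{equation}
Next we have
$$\|a\|+\|b\|-\|\tau a'\|-\|b'\|=A+A^*+\overline{A+A^*}-2 .$$
Subtracting the two instances of the second equation of \eqref{E:pair} therefore gives
\begin{equation}\label{E:two}
(1+q)(1-\tau)X=\Sigma+\overline\Sigma-(1+q)\tau\omega\Sigma .
\end{equation}
Multiply \eqref{E:one} by $1+q$ and \eqref{E:two} by $q(1+\tau)$, and equate the right sides. After simplifying we obtain
\begin{equation}\label{E:key}
K\,\Sigma=-\tau^{1-N}K'\,\overline\Sigma ,
\end{equation}
where
$$K=1+\tau-(1+q)q^{-M}\tau^N\qquad\text{and}\qquad K'=\tau^{N-1}(1+\tau)-(1+q)q^{M-1}.$$

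\medskip
\emph{Step 2: $K$ and $K'$ are nearly coprime.}
Regard $K$ and $K'$ as polynomials in $\tau$ over $\QQ(q)$. Since $N\ge2$, the polynomial $K'$ has degree $N$ and a nonzero constant term. A common root $\tau_0$ is therefore nonzero, and it satisfies
$$1+\tau_0=(1+q)q^{-M}\tau_0^N\qquad\text{and}\qquad \tau_0^{N-1}(1+\tau_0)=(1+q)q^{M-1}.$$
Multiplying these equations gives $(1+\tau_0)^2/\tau_0=(1+q)^2/q$, so $\tau_0$ is $q$ or $q^{-1}$. The second possibility is excluded, because
$$K|_{\tau=q^{-1}}=(1+q)(q^{-1}-q^{-M-N})\ne0 .$$
Moreover $q$ is not a multiple root of $K'$, because the derivative of $K'$ there is $Nq^{N-1}+(N-1)q^{N-2}\ne0$. Hence $\gcd(K,K')$ has degree at most $1$.

\medskip
\emph{Step 3: Conclusion.}
By \eqref{E:key}, the element $\Sigma$ is divisible in $\QQ(q)[\tau,\tau^{-1}]$ by $K'/\gcd(K,K')$. This is a polynomial of degree at least $N-1$ with a nonzero constant term. So if $\Sigma\ne0$, its highest and lowest powers of $t$ differ by at least $N-1$.

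However, $A$ and $A^*$ are polynomials in $t$ of degree $N-1$ with constant term $1$, for both diagrams. Thus $\Sigma$ involves only the powers $t,t^2,\ldots,t^{N-1}$, whose exponents differ by at most $N-2$. It follows that $\Sigma=0$, and then $X=0$ by \eqref{E:two}. This proves the theorem.
\end{proof}

For instance, the two ribbons of Example~\ref{EX:ribbons} have equal skew Schur functions and satisfy $\|B_\D\|=\|B_\T\|$, but they are separated by the equation for $\D^c$ in \eqref{E:norms}. We end with two consequences, of which the first classifies equalities between products.

\begin{corollary}\label{C:products}
Let $\D_1,\ldots,\D_k$ and $\T_1,\ldots,\T_l$ be connected skew diagrams. Then
$$P_{\D_1}\cdots P_{\D_k}=P_{\T_1}\cdots P_{\T_l}$$
if and only if $k=l$ and, after reordering, $\T_i\in\{\D_i,\D_i^*\}$ for every $i$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:nonzero}, $p_n$ occurs in the power sum expansion of $P_\D$ whenever $|\D|=n\ge1$. It cannot occur in a product of two homogeneous elements of positive degree whose degrees add to $n$. So $P_\D$ is irreducible in the unique factorization domain $\Sym$. Since all the factors are monic, the products are equal exactly when the factors agree in some order. Now apply Theorem~\ref{T:main}.
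\end{proof}

The second consequence concerns diagrams that need not be connected. Its proof is the familiar factorization argument for sets with equal difference multisets \cite{rs}.

\begin{corollary}\label{C:general}
Let $\D$ be any nonempty skew diagram, and suppose that $B_\D$ has $m$ irreducible factors in $\QQ[q^{\pm1},t^{\pm1}]$, counted with multiplicity. Then at most $2^m$ skew diagrams $\T$ satisfy $P_\T=P_\D$. If $m\le1$, these are just $\D$ and $\D^*$.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:theta} we have $B_\T\overline{B_\T}=B_\D\overline{B_\D}$. By unique factorization, $B_\T$ is obtained from $B_\D$ by replacing some irreducible factors $F$ with $\overline F$ and multiplying by a scalar and a monomial. The scalar is determined because all nonzero coefficients of $B_\T$ equal $1$, and the monomial only translates $\T$. Replacing none of the factors gives $\D$, and replacing all of them gives $\D^*$.
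\end{proof}

\end{document}
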